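\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Infinite-dimensional 3-algebras and the dispersive KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical Heisenberg and $w_\infty$ 3-algebras are known to make the
dispersionless KdV hierarchy a bi-Nambu-Hamiltonian system. We prove that the
same two 3-algebras give the full KdV hierarchy, with dispersion. The KdV field
is an explicit nonlinear function of their generators. All triples of
Hamiltonians are in involution, and every pair generates a flow of the
hierarchy. Under this involution property, no local 3-algebra obeying the
fundamental identity can have the KdV field among its generating fields. We also
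show that the $w_\infty$ and $SDiff(T^2)$ 3-algebras have only trivial central
extensions. As applications, we derive the Camassa-Holm equation from the same
two 3-algebras, and the Drinfeld-Sokolov hierarchy of every simple Lie algebra
from a pair of 3-algebras of currents.
\end{abstract}

\section{Introduction}

Many soliton equations are governed by an infinite-dimensional Lie algebra. The
basic example is the Korteweg-de Vries (KdV) equation, whose two compatible
Poisson brackets \cite{Magri} come from the Heisenberg and Virasoro algebras
\cite{GN}. Its dispersive term is produced by the Virasoro central charge.
Drinfeld and Sokolov \cite{DS} attached a hierarchy of the same kind to every
simple Lie algebra.

Nambu \cite{Nambu} proposed a mechanics with a ternary bracket and two
Hamiltonians. The role of the Jacobi identity is then played by the fundamental
identity (FI) \cite{Filippov,Takhtajan}. Infinite-dimensional 3-algebras obeying
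the FI include special cases of the ternary Virasoro-Witt algebra of Curtright
et al.\ \cite{CFZ} and the $w_\infty$ 3-algebra of Chakrabortty et al.\
\cite{CKJ}.

Chen, Wang, Wu and Zhao \cite{CWWZ} connected such 3-algebras with integrable
equations. From the $w_\infty$ 3-algebra and a classical Heisenberg 3-algebra
they built two compatible Nambu brackets. For both brackets, the Hamiltonians of
the \emph{dispersionless} KdV hierarchy are in triple involution, and pairs of
them generate its flows. They asked for other integrable equations with such a
description, and whether 3-algebras have non-trivial central extensions. Chen et
al.\ \cite{CWWWZ} later obtained the KP hierarchy and the KdV equation from a
$W_{1+\infty}$ 3-algebra, but at a price. That algebra violates the FI, it
supplies only one bracket, the Hamiltonians are not in triple involution, and
some pairs of them lead to equations that fail the Painlev\'e test. As far as we
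know, no construction so far combines dispersion with the FI, two compatible
local brackets and triple involution.

In this paper we obtain all of these together, without changing the two brackets
of \cite{CWWZ}. We construct a function $u(x)$ on an open subset of their phase
space, and choose one generator $N$, such that
\[
\{u,H_n,N\}_2=\{u,H_{n+1},N\}_1=K_n,\qquad n\ge1 ,
\]
where $H_n$ and $K_n$ are the Hamiltonians and flows of the full KdV hierarchy
(Theorem \ref{main}). The result is exact in the dispersion parameter. As in
\cite{CWWZ}, we call a hierarchy \emph{bi-Nambu-Hamiltonian} if it is the
Nambu-Poisson evolution of its field for each of two brackets, all linear
combinations of which obey the FI on the generators. (The FI is not imposed on
arbitrary functionals. That would force the Nambu tensor to be decomposable
\cite{MVV}.)

Section 2 sets up the brackets and determines the central extensions. Section 3
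recalls the KdV hierarchy and proves two obstructions, which explain the form of
the main theorem. That theorem is proved in section 4, which does not depend on
the obstructions. Section 5 treats the Camassa-Holm and Drinfeld-Sokolov systems,
and section 6 concludes.

\section{Infinite-dimensional 3-algebras}

A 3-algebra is a complex vector space with a skewsymmetric trilinear bracket. The
FI says that each $D_{A,B}=[A,B,\,\cdot\,]$ is a derivation. Equivalently,
\begin{equation}\label{FI}
[D_{A,B},D_{C,E}]=D_{[A,B,C],E}+D_{C,[A,B,E]} .
\end{equation}

Let $x,y$ be $2\pi$-periodic and put $w=e^{iy}$, so that
$w\partial_w=-i\partial_y$. For smooth functions on the torus define
\begin{equation}\label{det}
[\varphi,\psi,\chi]=\det\begin{pmatrix}\varphi&\psi&\chi\\
\varphi_x&\psi_x&\chi_x\\ \varphi_w&\psi_w&\chi_w\end{pmatrix}.
\end{equation}
This bracket obeys the FI \cite{Dzh}. On $L_m^r=e^{imx}w^r$, $m,r\in\mathbb Z$,
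it gives
\begin{equation}\label{winf}
[L_m^r,L_n^s,L_k^p]=i\big(p(n-m)+s(m-k)+r(k-n)\big)L_{m+n+k}^{r+s+p-1},
\end{equation}
which is the $w_\infty$ 3-algebra up to the factor $i$.

We write $\av{\varphi}=\frac1{2\pi}\int_0^{2\pi}\varphi\,dy$, and $\int$ for the
integral over one period in $x$. The phase space consists of smooth complex
fields $v(x,y)$, with modes $v_r(x)=\av{vw^r}$. The gradient of a functional is
defined by $\delta F=\int\av{\nabla F\,\delta v}$. The two Nambu brackets are
\begin{equation}\label{brackets}
\{F,G,H\}_1=\int\av{[\nabla F,\nabla G,\nabla H]},\qquad
\{F,G,H\}_2=\int\av{v\,[\nabla F,\nabla G,\nabla H]}.
\end{equation}
On the generators $\int\av{vL_m^r}$ the second bracket is (\ref{winf}). The first
one equals
\[
2\pi i\,\big(3(ms-nr)+n-m\big)\,\delta_{m+n+k,0}\,\delta_{r+s+p,1},
\]
which is the classical Heisenberg 3-algebra. Thus, up to constant factors,
(\ref{brackets}) are the two structures of \cite{CWWZ}. The combination
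$\lambda\{\,,\,,\}_1+\mu\{\,,\,,\}_2$ arises from the second bracket by
$v\to\lambda+\mu v$, so it obeys the FI on the generators.

The obvious way to introduce dispersion would be a central extension, as in the
Virasoro case. Let us show that only trivial ones exist. (The cohomology of a
super version with $r\ge0$ was studied in \cite{AS}.) For
$\alpha,\beta,\gamma\in\mathbb R^2$ let $\alpha\wedge\beta$ be the determinant,
and put
$\Delta(\alpha,\beta,\gamma)=\alpha\wedge\beta+\beta\wedge\gamma+\gamma\wedge\alpha$.
Consider
\begin{equation}\label{T}
[T_\alpha,T_\beta,T_\gamma]=\Delta(\alpha,\beta,\gamma)\,T_{\alpha+\beta+\gamma},
\qquad \alpha,\beta,\gamma\in\Gamma .
\end{equation}
For $\Gamma=\mathbb Z^2$ this is the $SDiff(T^2)$ 3-algebra of \cite{CWWZ}. For
$\Gamma=\mathbb Z^2-(0,\frac12)$ it is the $w_\infty$ 3-algebra, with
$T_{(m,r-1/2)}$ proportional to $L_m^r$.

Take a central extension that obeys the FI, with kernel $Z$. Brackets of lifts do
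not depend on the lifts. So $D_\alpha=[T_\alpha,T_{-\alpha},\,\cdot\,]$ is a
derivation of the extension. It kills $Z$ and multiplies $T_\gamma$ by
$2\gamma\wedge\alpha$ modulo $Z$. By (\ref{FI}), the $D_\alpha$ commute. The joint
generalized eigenspaces of two of them, with independent $\alpha$, therefore grade
the extension. The component of degree $\gamma\in\Gamma\setminus\{0\}$ is
one-dimensional, and $Z$ lies in degree $0$. With homogeneous lifts
$\hat T_\gamma$, relation (\ref{T}) holds whenever $\alpha+\beta+\gamma\ne0$. This
settles the $w_\infty$ case, because there $0\notin\Gamma$.

For $\Gamma=\mathbb Z^2$, put
$\Omega(\alpha,\beta)=[\hat T_\alpha,\hat T_\beta,\hat T_{-\alpha-\beta}]$. If
$\xi+\zeta+\alpha+\beta+\gamma=0$, the FI gives
\[
\Delta(\alpha,\beta,\gamma)\Omega(\xi,\zeta)
=\Delta(\xi,\zeta,\alpha)\Omega(\beta,\gamma)
+\Delta(\xi,\zeta,\beta)\Omega(\gamma,\alpha)
+\Delta(\xi,\zeta,\gamma)\Omega(\alpha,\beta).
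\]
Fix $\xi+\zeta$ and choose $\alpha,\beta,\gamma$ with
$\Delta(\alpha,\beta,\gamma)\neq0$. Since
$\Delta(\xi,\zeta,\alpha)=(\zeta-\xi)\wedge(\alpha-\frac{\xi+\zeta}2)$, we see
that $\Omega(\xi,\zeta)$ is linear in $\zeta-\xi$. By skewsymmetry, when any one
of the three indices is fixed, the bracket of degree $0$ is linear in the
difference of the other two. Hence $\Omega(\alpha,\beta)$ is affine in $\alpha$
and affine in $\beta$. Being skew, it has the form
$3(\alpha\wedge\beta)\,t+\ell(\alpha-\beta)$, with $t$ of degree $0$ and $\ell$
linear. The relation $\Omega(\alpha,\beta)=\Omega(\beta,-\alpha-\beta)$ forces
$\ell=0$. Now $\Delta(\alpha,\beta,-\alpha-\beta)=3\alpha\wedge\beta$, so $t$ is a
lift of $T_0$. With $\hat T_0=t$, relation (\ref{T}) holds for all indices. This
answers the question of \cite{CWWZ} for both algebras.

\begin{theorem}\label{central}
Every central extension of the $w_\infty$ 3-algebra or of the $SDiff(T^2)$
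3-algebra that obeys the FI is trivial.
\end{theorem}

\section{KdV system}

Let $\ep$ be a constant and $\partial=\partial_x$. The Hamiltonian operators of
the KdV hierarchy are
\begin{equation}\label{P}
P_1=2\partial,\qquad P_2=2u\partial+u_x-2\ep^2\partial^3 .
\end{equation}
We use the following standard facts \cite{Magri}. There are local functionals
\[
H_1=\int u,\qquad H_2=\frac14\int u^2,\qquad
H_3=\int\Big(\frac18u^3+\frac{\ep^2}4u_x^2\Big),\quad\dots
\]
whose variational derivatives $f_n=\delta H_n/\delta u$ are differential
polynomials, without constant term for $n\ge2$, and satisfy
\begin{equation}\label{Lenard}
K_n:=P_2f_n=P_1f_{n+1},\qquad \int f_mP_jf_n=0\quad(j=1,2).
\end{equation}
The flows $u_t=K_n$ commute. The first two are $K_1=u_x$ and
$K_2=\frac32uu_x-\ep^2u_{xxx}$, and $\ep=0$ gives the hierarchy of \cite{CWWZ}. By
(\ref{Lenard}), the part of $K_n$ linear in $u$ is
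\begin{equation}\label{lin}
(-\ep^2)^{n-1}\partial^{2n-1}u .
\end{equation}
In particular the $f_n$ are linearly independent for $\ep\neq0$.

From now on $f,g,h$ denote the variational derivatives of functionals $F,G,H$ of
$u$. A prime on them means $\partial_x$, and $W(f,g)=fg'-f'g$. Then
\begin{equation}\label{PW}
\int fP_1g=\int W(f,g),\qquad
\int fP_2g=\int\big(u\,W(f,g)+\ep^2W(f',g')\big).
\end{equation}

\subsection{The KdV field is not a generating field}

Theorem \ref{central} leaves open the possibility that some other 3-algebra
contains the Virasoro algebra. Call a 3-algebra \emph{local} if it has a basis
consisting of a central element $1$ and the modes $X^a_m=\int X^a(x)e^{imx}$ of
finitely or infinitely many fields, with
\[
[X^a_m,X^b_n,X^c_k]=\sum_d\Pi^{abc}_d(m,n,k)\,X^d_{m+n+k}
+\Pi^{abc}(m,n,k)\,\delta_{m+n+k,0}.
\]
Here the $\Pi$ are polynomials and the sum is finite. The bracket is extended to
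functionals by the Leibniz rule. Both brackets (\ref{brackets}) are local, with
fields $v_r$.

Let $\ep\neq0$. Suppose that a local 3-algebra obeys the FI, has $u$ among its
fields, and satisfies
\begin{equation}\label{hyp}
\{F,G,N\}=\int fP_2g,\qquad \{H_k,H_m,H_n\}=0\quad\text{for all }k,m,n,
\end{equation}
where $N=\sum_ae_aX_0^a$ is a finite combination of zero modes. Put
$Q_m=\int ue^{imx}$ and $R_k=i\sum_ae_aX^a_k$. By (\ref{PW}),
\begin{equation}\label{Vir}
[Q_m,Q_n,R_0]=(m-n)Q_{m+n}+Cm^3\delta_{m+n,0},\qquad C=4\pi\ep^2 .
\end{equation}
We reach a contradiction in three steps.

First, for functionals of $u$ we have
$\{F,G,H\}=\sum_d\int X^dB_d(f,g,h)+\int B(f,g,h)$, where $B_d$ and $B$ are
tridifferential operators with constant coefficients. If $X^d$ is a field other
than $u$, varying it in (\ref{hyp}) gives $B_d(f_k,f_m,f_n)=0$ for all $k,m,n$. A
nonzero linear differential operator over the differential field
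$\mathbb C(u,u_x,\dots)$ has a finite-dimensional kernel over $\mathbb C$. The
$f_n$ are independent, so applying this to the three arguments in turn gives
$B_d=0$. Hence, modulo $1$,
\[
[Q_m,Q_n,Q_k]=\Pi(m,n,k)\,Q_{m+n+k}
\]
for a skewsymmetric polynomial $\Pi$.

Second, apply the derivation $[R_0,Q_j,\,\cdot\,]$ to this relation:
\begin{align*}
(j-m-n-k)\Pi(m,n,k)={}&(j-m)\Pi(m+j,n,k)+(j-n)\Pi(m,n+j,k)\\
&+(j-k)\Pi(m,n,k+j).
\end{align*}
The terms linear in $j$ give $(m\partial_m+n\partial_n+k\partial_k)\Pi=2\Pi$. A
nonzero skewsymmetric polynomial in three variables has degree at least $3$. So
$\Pi=0$, and $[Q_m,Q_n,Q_k]$ is central.

Third, compute the commutator of $D_{Q_m,Q_n}$ and $D_{R_0,Q_0}$ from (\ref{FI})
in both orders. This gives
\[
(m+n)\,D_{Q_m,Q_n}=(m-n)\,D_{Q_{m+n},Q_0}.
\]
Let $\omega(m,n)$ be the coefficient of $1$ in $[Q_m,Q_n,R_{-m-n}]$. It is a
polynomial, and $(m+n)\omega(m,n)=(m-n)\omega(m+n,0)$. Since $\omega(0,0)=0$, we
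can write $\omega(l,0)=l\,\theta(l)$ with $\theta$ a polynomial. Then
$\omega(m,n)=(m-n)\theta(m+n)$, so $\omega(m,-m)=2\theta(0)m$. But (\ref{Vir})
says that $\omega(m,-m)=Cm^3$ with $C\ne0$. We have proved the following.

\begin{theorem}\label{nogo}
For $\ep\ne0$, no local 3-algebra that obeys the FI and has $u$ among its fields
satisfies (\ref{hyp}).
\end{theorem}

A similar loss of the central charge was noticed by Lin \cite{Lin} for particular
Kac-Moody 3-algebras.

\subsection{Pairs of KdV Hamiltonians}

In \cite{CWWZ} the pair $(H_m,H_n)$ generates a multiple of the dispersionless
flow $K_{m+n-1}$. This rule cannot survive dispersion. Suppose that
$\{u,F,G\}=B(f,g)$, where $B$ is a bidifferential operator whose coefficients
depend continuously on $u$, any other fields being held fixed. Replace $u$ by
$\tau u$. For $m,n\geq2$ we get $B(f_m,f_n)=O(\tau^2)$. On the other hand, by
(\ref{lin}), every nonzero combination of the $K_j$ has a nonzero term of order
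$\tau$. This proves:

\begin{proposition}\label{pairs}
Let $\ep\neq0$ and $m,n\ge2$. If, for a bracket of this kind, $\{u,H_m,H_n\}$ is a
linear combination of KdV flows with constant coefficients, then it is zero.
\end{proposition}

So we should look for a KdV field that is nonlinear in the generators, and for a
second Hamiltonian that is not a functional of $u$.

\section{Infinite-dimensional 3-algebras and KdV system}

We return to the brackets (\ref{brackets}). Let $J$ be a smooth function on an
open set of functions of $y$, with gradient $\sigma$, so that
$\delta J=\av{\sigma\,\delta v}$. Evaluating it on $v(x,\cdot)$ gives a field
$J(x)$ with $J_x=\av{\sigma v_x}$. Define
\begin{equation}\label{u}
u=v_0+\ep J_x,\qquad N=\int v_1 .
\end{equation}
Adding the derivative of a current to a Virasoro field is the classical device
behind the Miura map \cite{Miura}. The difficulty is to find one current that
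works for both brackets and also makes the triple brackets vanish.

The gradients are
\[
\nabla N=w,\qquad \nabla F=f-\ep f'\sigma .
\]
For functions $f,g$ of $x$ and arbitrary $\sigma,\chi$, expansion of (\ref{det})
gives
\begin{align}
[f\sigma,g\sigma,\chi]&=W(f,g)\,\sigma(\sigma\chi_w-\sigma_w\chi),\label{id1}\\
[f,\chi,w]&=f\chi_x-f'(\chi-w\chi_w).\label{id2}
\end{align}
In particular $[f,g,\chi]=W(f,g)\chi_w$. From (\ref{id2}),
\[
[f,g'\sigma,w]+[f'\sigma,g,w]=f(g'\sigma)_x-g(f'\sigma)_x=\big(W(f,g)\sigma\big)_x .
\]
Therefore
\begin{equation}\label{two}
[\nabla F,\nabla G,\nabla N]=W(f,g)-\ep\big(W(f,g)\sigma\big)_x
+\ep^2W(f',g')(\sigma^2-w\sigma\sigma_w).
\end{equation}
Next expand $[\nabla F,\nabla G,\nabla H]$ in $\ep$. The terms of order $0$ and $3$
vanish by (\ref{id1}). The term of order $1$ is
$-\ep\sigma_w\sum_{\rm cyc}W(f,g)h'$, and this cyclic sum is a determinant with
two equal rows. What remains is
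\begin{equation}\label{three}
[\nabla F,\nabla G,\nabla H]=-\ep^2\sigma\sigma_w\,{\rm Wr}(f,g,h),
\end{equation}
where ${\rm Wr}(f,g,h)=\sum_{\rm cyc}W(f',g')h$ is the Wronskian.

Insert (\ref{two}) and (\ref{three}) into (\ref{brackets}). In the first bracket
the middle term of (\ref{two}) integrates to zero, and
$\av{w\sigma\sigma_w}=0$. In the second bracket the middle term contributes
$\ep\int W(f,g)\av{v_x\sigma}=\ep\int W(f,g)J_x$. We obtain:

\begin{lemma}\label{lem}
Put
\[
\kappa_1=\av{\sigma^2},\quad \kappa_2=\av{v(\sigma^2-w\sigma\sigma_w)},\quad
\mu_1=\av{\sigma\sigma_w},\quad \mu_2=\av{v\sigma\sigma_w}.
\]
For all functionals $F,G,H$ of the field (\ref{u}),
\begin{align*}
\{F,G,N\}_1&=\int\big(W(f,g)+\ep^2\kappa_1W(f',g')\big),\\
\{F,G,N\}_2&=\int\big(u\,W(f,g)+\ep^2\kappa_2W(f',g')\big),\\
\{F,G,H\}_j&=-\ep^2\int\mu_j\,{\rm Wr}(f,g,h),\qquad j=1,2 .
\end{align*}
\end{lemma}

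Comparing with (\ref{PW}), we need a function $J$ with
\begin{equation}\label{HJ}
\kappa_1=\mu_1=\mu_2=0,\qquad\kappa_2=1 .
\end{equation}
The Miura map corresponds to $J=2\sqrt{v_0}$. It fails, because then
$\kappa_1=1/v_0$. System (\ref{HJ}) consists of four Hamilton-Jacobi equations in
infinitely many variables. We solve it by the classical method of envelopes, that
is, by taking the critical value of a family of affine functions of $v$.

Suppose that $\sigma(w)$ is defined implicitly by
\begin{equation}\label{psi}
w=\phi(\sigma):=\sigma\,\Psi(\sigma^{-1}-b),
\end{equation}
for some function $\Psi$ and a parameter $b$. Then
$\phi_b=-\sigma\Psi'=\sigma(\sigma\phi_\sigma-\phi)$. Since
$\sigma_w=1/\phi_\sigma$ and $\sigma_b=-\sigma_w\phi_b$, it follows that
\begin{equation}\label{sb}
\sigma_b=-(\sigma^2-w\sigma\sigma_w).
\end{equation}
Now take $\Psi(\beta)=a+1/\beta$ with a second parameter $a$, so that
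$w=a\sigma+\sigma^2/(1-b\sigma)$. Here $\phi_a=\sigma$, and hence
\begin{equation}\label{sa}
\sigma_a=-\sigma\sigma_w .
\end{equation}
The solution that vanishes at $w=0$ is
\begin{equation}\label{sigma}
\sigma(w;a,b)=\frac{2w}{a+bw+\sqrt{(a-bw)^2+4w}}
=\frac wa-\frac{w^2}{a^3}+\Big(\frac2{a^5}-\frac b{a^4}\Big)w^3+\cdots .
\end{equation}
For $(a,b)$ near $(3,0)$ it is holomorphic on the disc $|w|\le2$, so its Taylor
coefficients are $O(2^{-r})$. Consequently
\begin{equation}\label{S}
S(v;a,b)=\av{v\,\sigma(\,\cdot\,;a,b)}+b
\end{equation}
depends only on the modes $v_r$ with $r\geq1$. It is a holomorphic function of
$(a,b)$ and of the bounded sequence $(v_r)_{r\ge1}$.

At the point $v^*=-10w^{-1}+81w^{-3}$ we have
\[
S(v^*;a,b)=-\frac{10}a+\frac{162}{a^5}+b\Big(1-\frac{81}{a^4}\Big).
\]
At $(a,b)=(3,0)$ this gives $S_a=S_b=S_{bb}=0$ and $S_{ab}=4/3$, so the critical
point is nondegenerate. By the implicit function theorem, there is $\delta>0$ such
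that $S_a=S_b=0$ has a holomorphic solution $(a(v),b(v))$ near $(3,0)$ whenever
$\sup_{r\ge1}|v_r-v_r^*|<\delta$. We define
\begin{equation}\label{J}
J(v)=S\big(v;a(v),b(v)\big).
\end{equation}
For example, if $v_r=0$ for $r\ge4$, then $J=(v_1+2)v_3^{-1/4}-v_2v_3^{-3/4}$. If
the modes are real, so is $J$.

Because $S_a=S_b=0$, the gradient of $J$ is $\sigma(w;a(v),b(v))$. By (\ref{sa})
and (\ref{sb}),
\[
\mu_2=-\av{v\sigma_a}=-S_a=0,\qquad \kappa_2=-\av{v\sigma_b}=1-S_b=1 .
\]
The functions $\sigma^2$ and $\sigma\sigma_w$ are holomorphic in the disc and
vanish at its centre. So their averages $\kappa_1$ and $\mu_1$ are zero, and
(\ref{HJ}) holds.

Let $\mathcal U$ be the open set of smooth fields with
$\sup_{x,\,r\ge1}|v_r(x)-v^*_r|<\delta$. The mode $v_0$ is unrestricted and does
not enter $J$. Hence $u$ can replace $v_0$ as a coordinate on $\mathcal U$, and it
ranges over all smooth periodic functions. Lemma \ref{lem} and (\ref{Lenard}) now
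give our main result.

\begin{theorem}\label{main}
Let $\ep$ be arbitrary, and define $u$ and $N$ on $\mathcal U$ by (\ref{u}) and
(\ref{J}). For the Heisenberg and $w_\infty$ brackets (\ref{brackets}) and all
functionals $F,G,H$ of $u$,
\[
\{F,G,H\}_j=0,\qquad \{F,G,N\}_j=\int fP_jg,\qquad j=1,2,
\]
where $P_1,P_2$ are the KdV operators (\ref{P}). Consequently:
\begin{enumerate}
\item[(i)] The KdV hierarchy is bi-Nambu-Hamiltonian:
\[
\{u,H_n,N\}_2=\{u,H_{n+1},N\}_1=K_n,\qquad n\geq1 .
\]
\item[(ii)] Any three of $N,H_1,H_2,\dots$ are in involution for both brackets.
\item[(iii)] Any two finite combinations $A=\alpha N+\sum\alpha_nH_n$ and
$B=\beta N+\sum\beta_nH_n$ generate a flow of the hierarchy. With $K_0=0$,
\[
\{u,A,B\}_2=\sum_n(\beta\alpha_n-\alpha\beta_n)K_n,\qquad
\{u,A,B\}_1=\sum_n(\beta\alpha_n-\alpha\beta_n)K_{n-1}.
\]
\end{enumerate}
\end{theorem}

The theorem is a reduction statement: the functionals of $(u,N)$ are closed under
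both brackets. The two flows in (i) agree on $u$ and conserve $N$, but they act
differently on the remaining modes. For $\ep\ne0$ some restriction of the domain
is unavoidable. The second bracket vanishes at $v=0$ while $P_2$ never vanishes,
so no KdV field can be differentiable at $v=0$.

The theorem also holds for brackets of every order $n\ge4$, where the $n$-algebras
considered in \cite{CWWZ} vanish identically. Add variables $w_2,\dots,w_{n-2}$ on
unit circles, and add the rows $\partial_{w_l}$ to (\ref{det}). The resulting
$n$-bracket obeys the FI \cite{Dzh}. Let $\av{\cdot}$ include the average over the
new variables, and put $N_l=\int\av{vw_l}$. If $\varphi,\psi,\chi$ depend only on
$x$ and $w$, then
$[\varphi,\psi,\chi,w_2,\dots,w_{n-2}]=[\varphi,\psi,\chi]$. If one of the $w_l$ is
replaced by a function of $x$ and $w$, a row of the determinant vanishes. So
Theorem \ref{main} carries over, with $N_2,\dots,N_{n-2}$ as further Hamiltonians.

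\section{Applications}

\subsection{Camassa-Holm equation}

The Camassa-Holm equation for shallow water waves \cite{CH} is
\begin{equation}\label{CH}
u_t=-2uq_x-u_xq,\qquad u=q-q_{xx}.
\end{equation}
Its right-hand side equals both $(2u\partial+u_x)\,\delta E_1/\delta u$ and
$2(\partial-\partial^3)\,\delta E_2/\delta u$, where
\[
E_1=-\frac12\int(q^2+q_x^2),\qquad E_2=-\frac14\int(q^3+qq_x^2).
\]
By Lemma \ref{lem}, we now need a function $J$ with $\ep^2\kappa_1=1$ and
$\kappa_2=0$.

Take $\Psi(\beta)=e^{\eta\beta^2}$ in (\ref{psi}), with $\eta<0$ small and
$|b|<1$. Then $\phi$ is close to the identity on $\frac12\le|\sigma|\le2$, and it
has a holomorphic inverse $\sigma(w;b)$ near $|w|=1$. Changing the variable of
integration from $w$ to $\sigma$, we find
\[
\av{\sigma^2}=\frac1{2\pi i}\oint\sigma^2
\Big(\frac1\sigma-\frac{2\eta(1-b\sigma)}{\sigma^3}\Big)d\sigma=-2\eta
\]
for every $b$. Equation (\ref{sb}) becomes
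\[
\sigma_b=\frac{2\eta\sigma^2(1-b\sigma)}{\sigma^2-2\eta(1-b\sigma)} .
\]
At $b=0$, the derivatives $\sigma_b$ and $\sigma_{bb}$ are thus rational functions
of $\sigma$, with poles of order $1$ and $3$ at $\sigma^2=2\eta$. So
$1,\sigma,\sigma_b,\sigma_{bb}$ are linearly independent functions of $y$. Choose
trigonometric polynomials $\chi_0(y)$ and $\chi_1(y)$ whose averages against these
four functions are $(1,0,0,0)$ and $(0,0,0,1)$.

For every $v=\tau\chi_0+\chi_1$, $\tau\in\mathbb C$, the function
$b\mapsto\av{v\sigma}$ has a nondegenerate critical point at $b=0$, with value $0$.
Near this line, let $J(v)$ be the critical value given by the implicit function
theorem. Its gradient is $\sigma$, so $\kappa_1=-2\eta$ and
$\kappa_2=-\av{v\sigma_b}=0$. The field $v=u(x)\chi_0+\chi_1$ has $J=0$ and
$v_0=u$, so every periodic $u$ occurs. Lemma \ref{lem} with $\ep^2=-1/(2\eta)$
yields:

\begin{theorem}
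With this $J$ in (\ref{u}), the Heisenberg and $w_\infty$ brackets satisfy
\[
\{F,G,N\}_1=2\int f(\partial-\partial^3)g,\qquad
\{F,G,N\}_2=\int f(2u\partial+u_x)g .
\]
In particular, (\ref{CH}) is the bi-Nambu-Hamiltonian equation
$u_t=\{u,E_1,N\}_2=\{u,E_2,N\}_1$.
\end{theorem}

Here we claim involution only for triples that contain $N$.

\subsection{Drinfeld-Sokolov hierarchies}

With other 3-algebras, the generalized KdV hierarchies can be treated as well. Let
$\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a simple Lie
algebra with invariant form $(\,,)$, and put
$\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$. Let $I$ be the sum of the
negative simple root vectors and $e$ a highest root vector. We recall the
following from \cite{DS}. The observables are the functionals of a periodic
$\mathfrak b_+$-valued field $q$ that are invariant under gauge transformations of
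$\partial+I+q$ by $\exp\mathfrak n_+$. Their gradients $X,Y$ can be taken in
$\mathfrak b_-$. Up to sign conventions, the two Poisson brackets are
\begin{equation}\label{DS}
\{F,G\}_1=\int(e,[X,Y]),\qquad \{F,G\}_2=\int\big((I+q,[X,Y])+(X',Y)\big).
\end{equation}
The Hamiltonians of the hierarchy are in involution for both, and each flow is
Hamiltonian for both. The term with $I$ vanishes, since
$[X,Y]\in\mathfrak n_-$. So the brackets come from currents of a Borel subalgebra,
as in \cite{dBT}.

Add a scalar field $\rho(x)$ and put $N=\int\rho$. For functionals of $(q,\rho)$
with gradients $(X,\alpha)$, $(Y,\beta)$, $(Z,\gamma)$, define
\begin{equation}\label{DS3}
\begin{aligned}
\{F,G,H\}_1&=\sum_{\rm cyc}\int\gamma\,(e,[X,Y]),\\
\{F,G,H\}_2&=\sum_{\rm cyc}\int\gamma\,
\Big((q,[X,Y])+\tfrac12(X',Y)-\tfrac12(X,Y')\Big).
\end{aligned}
\end{equation}
These brackets are local. The part linear in $q$ comes from the pointwise bracket
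$\sum_{\rm cyc}(\gamma[X,Y],0)$ on $\mathfrak b_-\oplus\mathbb C$. This is the
3-bracket of a Lie algebra with a trace, and it obeys the FI \cite{ALMY}. The first
bracket arises by shifting $q$ along $e$, so it is a trivial central term.

It remains to check the central term with derivatives. It vanishes whenever one
argument has the form $(X,0)$ with $X$ in $\mathfrak n_-$, because
$(\mathfrak n_-,\mathfrak b_-)=0$. Every value of the pointwise bracket has this
form. So this term contributes to none of the four terms of the FI, and all linear
combinations of the brackets (\ref{DS3}) obey the FI on the generators. Finally,
functionals of $q$ have gradients $(X,0)$, while $N$ has gradient $(0,1)$.
Substitution in (\ref{DS3}) gives:

\begin{theorem}
For gauge-invariant functionals of $q$, the brackets (\ref{DS3}) satisfy
$\{F,G,H\}_j=0$ and $\{F,G,N\}_j=\{F,G\}_j$. Hence the Drinfeld-Sokolov hierarchy of
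every simple Lie algebra is bi-Nambu-Hamiltonian. Any three Hamiltonians, $N$
included, are in involution, and any two generate a (possibly zero) flow of the
hierarchy on the gauge-invariant fields.
\end{theorem}

For $\mathfrak g=sl_n$ these are the Gelfand-Dickey hierarchies, which include the
Boussinesq equation. There is no conflict with Theorem \ref{nogo}, because the
gauge-invariant fields are nonlinear in $q$.

\section{Concluding Remarks}

The Heisenberg and $w_\infty$ 3-algebras describe the full KdV hierarchy and the
Camassa-Holm equation, as well as the dispersionless hierarchy for which they were
first used. The dispersive term cannot come from a central extension of the
$w_\infty$ 3-algebra, since all of these are trivial. It comes from a nonlinear
current, defined as a critical value. For KdV the FI, the compatibility of the
brackets and the triple involution are all kept. The rule of \cite{CWWZ} that adds
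the indices of two Hamiltonians is lost, and Proposition \ref{pairs} shows that it
must be.

Two questions remain open. We do not know whether the Drinfeld-Sokolov hierarchies
of higher rank can be obtained from the $w_\infty$ 3-algebra and its trivial
central terms alone. We also do not know whether Theorem \ref{nogo} holds without
the assumption of triple involution.

\begin{thebibliography}{99}

\bibitem{Magri} F. Magri, A simple model of the integrable Hamiltonian equation,
J. Math. Phys. {\bf 19} (1978) 1156.

\bibitem{GN} J.L. Gervais and A. Neveu, Dual string spectrum in Polyakov's
quantization (II). Mode separation, Nucl. Phys. B {\bf 209} (1982) 125;
J.L. Gervais, Infinite family of polynomial functions of the Virasoro generators
with vanishing Poisson brackets, Phys. Lett. B {\bf 160} (1985) 277.

\bibitem{DS} V.G. Drinfeld and V.V. Sokolov, Lie algebras and equations of
Korteweg-de Vries type, J. Sov. Math. {\bf 30} (1985) 1975.

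\bibitem{Nambu} Y. Nambu, Generalized Hamiltonian dynamics, Phys. Rev. D {\bf 7}
(1973) 2405.

\bibitem{Filippov} V.T. Filippov, $n$-Lie algebras, Sib. Mat. Zh. {\bf 26} (1985)
126.

\bibitem{Takhtajan} L. Takhtajan, On foundation of the generalized Nambu
mechanics, Commun. Math. Phys. {\bf 160} (1994) 295 [hep-th/9301111].

\bibitem{CFZ} T.L. Curtright, D.B. Fairlie and C.K. Zachos, Ternary Virasoro-Witt
algebra, Phys. Lett. B {\bf 666} (2008) 386 [arXiv:0806.3515].

\bibitem{CKJ} S. Chakrabortty, A. Kumar and S. Jain, $w_\infty$ 3-algebra,
JHEP {\bf 09} (2008) 091 [arXiv:0807.0284].

\bibitem{CWWZ} M.R. Chen, S.K. Wang, K. Wu and W.Z. Zhao, Infinite-dimensional
3-algebra and integrable system, arXiv:1201.0417.

\bibitem{CWWWZ} M.R. Chen, S.K. Wang, X.L. Wang, K. Wu and W.Z. Zhao, On
$W_{1+\infty}$ 3-algebra and integrable system, arXiv:1309.4627.

\bibitem{MVV} G. Marmo, G. Vilasi and A.M. Vinogradov, The local structure of
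$n$-Poisson and $n$-Jacobi manifolds, J. Geom. Phys. {\bf 25} (1998) 141
[physics/9709046].

\bibitem{Dzh} A.S. Dzhumadil'daev, Identities and derivations for Jacobian
algebras, Contemp. Math. {\bf 315} (2002) 245.

\bibitem{AS} F. Ammar and N. Saadaoui, Cohomology of $n$-ary-Nambu-Lie
superalgebras and super $w_\infty$ 3-algebra, arXiv:1304.5767.

\bibitem{Lin} H. Lin, Kac-Moody extensions of 3-algebras and M2-branes,
JHEP {\bf 07} (2008) 136 [arXiv:0805.4003].

\bibitem{Miura} R.M. Miura, Korteweg-de Vries equation and generalizations. I,
J. Math. Phys. {\bf 9} (1968) 1202.

\bibitem{CH} R. Camassa and D.D. Holm, An integrable shallow water equation with
peaked solitons, Phys. Rev. Lett. {\bf 71} (1993) 1661.

\bibitem{dBT} J. de Boer and T. Tjin, The relation between quantum $W$ algebras
and Lie algebras, Commun. Math. Phys. {\bf 160} (1994) 317.

\bibitem{ALMY} H. Awata, M. Li, D. Minic and T. Yoneya, On the quantization of
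Nambu brackets, JHEP {\bf 02} (2001) 013 [hep-th/9906248].

\end{thebibliography}
\end{document}
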